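\documentclass[11pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\dist}{\operatorname{dist}}

\title{\bf Polynomial growth under non-negative Ollivier--Ricci curvature by counting monotone words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a half-page proof of the polynomial growth theorem of Brena, Hutchcroft, and M\"unch. In any $d$-regular graph, a greedy procedure labels the vertices of a ball of radius $r$ by distinct words of length at most $r$ in $2d-1$ letters. If the Ollivier--Ricci curvature is non-negative then these words are non-decreasing, so there are at most $(r+1)^{2d-1}$ of them. After rounding the letters, the same argument applies when the degrees are merely bounded by $d$.
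\end{abstract}

\section{Introduction}

The subject of this note is the volume growth of graphs that are non-negatively curved in the sense of Ollivier \cite{Oll09}. Such graphs are now known to grow polynomially when their degrees are bounded. Our purpose is to derive this in a few lines from the definition.

We first set up that definition. Let $G=(V,E)$ be a locally finite graph with no isolated vertices, possibly with loops and multiple edges. The \textbf{Laplacian} $\Delta$ and the \textbf{Markov operator} $P$ of the lazy random walk $(X_n)_{n\geq 0}$ act on functions $f:V\to\mathbb R$ by
\[
\Delta f(x)=\sum_{y\sim x}\bigl(f(y)-f(x)\bigr)
\qquad\text{and}\qquad
Pf(x)=f(x)+\frac{\Delta f(x)}{2\deg(x)},
\]
where the sum has one term for each of the $\deg(x)$ oriented edges leaving $x$. A function is \textbf{$1$-Lipschitz} if it changes by at most $1$ across every edge, and $G$ has \textbf{non-negative Ollivier--Ricci curvature} if
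\begin{equation}\label{eq:curvature}
Pf \text{ is $1$-Lipschitz whenever $f$ is $1$-Lipschitz.}
\end{equation}
This is the first of the equivalent definitions listed in \cite{BHM}, and is the dual form of the usual one in terms of optimal transport.

Ollivier \cite[Problem L]{Oll10} raised the problem of finding a counterpart of the Bishop--Gromov volume bound for his curvature. Salez \cite{Salez} showed that \eqref{eq:curvature} rules out bounded-degree expanders. Subexponential volume bounds followed in work of Hutchcroft and M\"unch (the first version of \cite{BHM}) and of Zhou \cite{Zhou}. Brena, Hutchcroft, and M\"unch \cite[Theorem 1.1]{BHM} then proved that in a non-negatively curved \emph{transitive} graph of degree $d$, balls of radius $r\geq 2$ have at most $r^{C_0d^3}$ vertices, with $C_0$ universal. Very recently, Bai, Cheng, and Hua \cite{BCH} and Ding, Liu, and Zhou \cite{DLZ} found elementary proofs that need no transitivity and give exponents linear in $d$. They report that a proof without transitivity was also announced by M\"unch in September 2026. See also \cite{Sharp} on the question of the optimal exponent.

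We give a simpler proof of the theorem of \cite{BHM}, in the following form.

\begin{theorem}\label{thm:main}
Let $G=(V,E)$ be a transitive graph, or more generally a regular graph, of degree $d\geq 1$ and non-negative Ollivier--Ricci curvature. Then
\[
\#B(o,r)\leq (r+1)^{2d-1}
\]
for every $o\in V$ and $r\geq 0$.
\end{theorem}

For $r\geq 2$ the right-hand side is at most $r^{4d}$, so this contains \cite[Theorem 1.1]{BHM} with $C_0=4$. Regularity is only a convenience. Removing it gives the following pointwise estimates, which imply both of the averaged estimates for finite graphs in \cite[Theorem 1.3]{BHM}.

\begin{theorem}\label{thm:general}
Let $G=(V,E)$ be a graph of non-negative Ollivier--Ricci curvature whose degrees are at most $d\in\mathbb N$. Then
\[
\#B(o,r)\leq (r+1)^{2d-1}
\qquad\text{and}\qquad
\mathbf E_o\bigl[\dist(o,X_n)^2\bigr]\leq 6dn\log(n+1)
\]
for every $o\in V$, $r\geq 0$, and $n\geq 1$.
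\end{theorem}

These volume bounds do not improve on those of \cite{BCH,DLZ}; our contribution is the proof. We do not revisit the corollaries that are drawn from the growth bound in \cite{BHM}.

\medskip
\noindent\textbf{About the proof.}
The argument of \cite{BHM} plays an isoperimetric inequality against a random partition built from the heat kernel. Ours is much closer to \cite{BCH} and especially to \cite{DLZ}, which contains the shortest earlier proof that we know of. From \cite{DLZ} we take the idea of studying the Laplacian of the distance to a set, together with its monotonicity in the set and along geodesics. The latter is an instance of the Laplacian description of curvature due to M\"unch and Wojciechowski \cite[Theorem 2.1]{MW}. Selecting geodesics by means of a fixed order, and counting vertices by encoding these geodesics, both appear in \cite{BCH}.

In \cite{BCH,DLZ} the Laplacian serves as a budget that pays for the branching of geodesics. The test function changes at each branching, and the work lies in tracking what has been spent. For this, \cite{BCH} builds a lexicographic geodesic tree, attaches a perturbed distance function to each of its vertices, and telescopes a potential against the ranks of children. In \cite{DLZ} one proves a stronger statement, about all subsets of all spheres, by an induction on the radius and the remaining budget that splits the subset in two at each stage.

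Our observation is that this accounting can be dropped, because \emph{the values of the Laplacian along a path can themselves serve as a name for its endpoint}. We fill the ball with particles, each of which walks from the centre to a nearest vacant vertex, in a deterministic imitation of internal diffusion limited aggregation \cite{LBG}. On its way, each particle writes down the Laplacian of the distance to the vacant set. The theorem then follows from two independent facts:
\begin{enumerate}
\item Different particles write different words, because ordered functions with equal sums are equal. This has nothing to do with curvature.
\item Every word is non-decreasing. Since each particle uses a single function for its whole journey, this is just the definition \eqref{eq:curvature}.
\end{enumerate}
The proof of Theorem~\ref{thm:main} is contained in Section~\ref{sec:main} and uses no outside results.

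\medskip
\noindent\textbf{Notation.}
We write $\dist$ for the graph distance, $B(o,r)=\{x\in V:\dist(o,x)\leq r\}$ for the closed ball, and $\mathbf E_o$ for the expectation when $X_0=o$. Condition \eqref{eq:curvature} passes to connected components, so we assume throughout that $G$ is connected.

\section{Proof of the main theorem for transitive graphs}\label{sec:main}

Fix $o\in V$, $r\geq 0$, and a total order on $V$. Declare the vertices of $B(o,r)$ \textbf{vacant}, and send out $\#B(o,r)$ particles from $o$, one after another, as follows. When a particle sets out, let $f:V\to\mathbb Z$ be the distance to the set of vertices that are still vacant. This function is $1$-Lipschitz, and $\ell:=f(o)\leq r$. The particle follows the path $o=x_0,x_1,\ldots,x_\ell$ in which $x_{i+1}$ is the first neighbour of $x_i$ with $f(x_{i+1})=f(x_i)-1$. It then occupies $x_\ell$, which ceases to be vacant. The \textbf{word} of the particle is the (possibly empty) sequence
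\[
\bigl(\Delta f(x_0),\ldots,\Delta f(x_{\ell-1})\bigr).
\]

\begin{lemma}\label{lem:distinct}
No two particles have the same word.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:distinct}]
Suppose that two particles have the same word, of length $\ell$. Let $f$ be the function of the earlier particle and $g$ that of the later one, so that $f\leq g$ because the vacant set shrinks. If both particles are at the same vertex $x$ after $i<\ell$ steps, then $f(x)=g(x)=\ell-i$ and hence
\[
\sum_{y\sim x}\bigl(g(y)-f(y)\bigr)=\Delta g(x)-\Delta f(x)=0.
\]
Thus $f=g$ at every neighbour of $x$, and the particles take the same next step. As both start at $o$, they end up occupying the same vertex, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
At each step of a particle's path, $f$ drops by exactly $1$, while $Pf$ drops by at most $1$ by \eqref{eq:curvature}. Since $\Delta f=2d(Pf-f)$, every word is non-decreasing, and is therefore determined by the number of times, between $0$ and $r$, that each letter occurs in it. Each letter is a sum of $d$ terms from $\{-1,0,1\}$, at least one of which is $-1$, and so is one of the $2d-1$ integers $-d,\ldots,d-2$. Hence there are at most $(r+1)^{2d-1}$ words, and by Lemma~\ref{lem:distinct} at most that many particles.
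\end{proof}

\begin{remark}
For example, on $\mathbb Z$ with its usual order, $o=0$, and $r=2$, the particles occupy $0,-1,1,-2,2$ in turn, and their words are $\emptyset$, $(-2)$, $(-1)$, $(-2,0)$, $(0,0)$.
\end{remark}

\section{Extension to graphs of bounded degree}\label{sec:general}

When the degrees vary we keep the same particles and paths, and change only the letters.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let the letter written by a particle on leaving $x$ be
\begin{equation}\label{eq:letter}
\bigl\lfloor 2d\,(Pf(x)-f(x))\bigr\rfloor=\Bigl\lfloor \frac{d}{\deg(x)}\,\Delta f(x)\Bigr\rfloor .
\end{equation}
The first expression shows, as before, that words are non-decreasing. The second lies in $\{-d,\ldots,d-2\}$, since $-\deg(x)\leq\Delta f(x)\leq\deg(x)-2$. Moreover, as $d/\deg(x)\geq 1$, the letter written at a given vertex $x$ determines the integer $\Delta f(x)$. The proof of Lemma~\ref{lem:distinct} therefore still applies, and the volume bound follows by the same count.

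The displacement bound is a standard consequence. The Varopoulos--Carne inequality \cite[Theorem 13.4]{LP} states that
\[
P^n(o,y)\leq 2\sqrt{\frac{\deg(y)}{\deg(o)}}\,\exp\Bigl(-\frac{\dist(o,y)^2}{2n}\Bigr)
\]
for all $y\in V$ and $n\geq 1$. Take logarithms and average with respect to $P^n(o,\cdot)$. This measure is supported on $B(o,n)$, so its entropy is at most $\log\#B(o,n)$, and we obtain
\[
\mathbf E_o\bigl[\dist(o,X_n)^2\bigr]\leq 2n\bigl(\log(2\sqrt d)+\log\#B(o,n)\bigr)\leq 6dn\log(n+1),
\]
where the last step uses $2\sqrt d\leq 2^d\leq(n+1)^d$.
\end{proof}

\begin{remark}[The bound of Ding, Liu, and Zhou]
For integers $d\geq2$ and $r\geq 0$, the bound given for graphs by \cite[Theorem 2.1]{DLZ} is $\#B(o,r)\leq\binom{r+2d-2}{2d-2}$. Their observation that a large Laplacian leaves only one way down recovers it here too. Replace the letter $d-2$ by $d-3$ in every word. If the earlier particle in the proof of Lemma~\ref{lem:distinct} writes $d-3$ at $x$, then only one neighbour of $x$ has a smaller value of $f$, since two would make \eqref{eq:letter} at most $d-4$. As $f\leq g$ and $f(x)=g(x)$, both particles step to that neighbour. The words thus remain distinct, and there are $\binom{r+2d-2}{2d-2}$ non-decreasing words of length at most $r$ in $2d-2$ letters.
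\end{remark}

\begin{remark}[Edges of negative curvature]
Since Lemma~\ref{lem:distinct} holds in every graph, the proof tolerates some negative curvature. Suppose that the degrees are at most $d$, and that all but at most $m$ edges $xy$ satisfy $|Pf(x)-Pf(y)|\leq 1$ for every $1$-Lipschitz $f$. No particle crosses an edge twice, so every word is a concatenation of $m+1$ non-decreasing words, some possibly empty. It follows that $\#B(o,r)\leq(r+1)^{(2d-1)(m+1)}$.
\end{remark}

{\footnotesize
\begin{thebibliography}{99}

\bibitem{BCH}
S.~Bai, H.~Cheng, and B.~Hua.
Bounded-degree graphs with nonnegative Ollivier--Ricci curvature have polynomial volume growth.
Preprint, arXiv:2612.08697, 2026.

\bibitem{BHM}
C.~Brena, T.~Hutchcroft, and F.~M\"unch.
Transitive graphs of non-negative Ollivier--Ricci curvature have polynomial growth.
Preprint, arXiv:2512.03968v2, 2026.

\bibitem{DLZ}
Y.~Ding, S.~Liu, and C.~Zhou.
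A short proof of polynomial growth under nonnegative Ollivier--Ricci curvature.
Preprint, arXiv:2612.15157, 2026.

\bibitem{LBG}
G.~F. Lawler, M.~Bramson, and D.~Griffeath.
Internal diffusion limited aggregation.
\emph{Ann. Probab.}, 20(4):2117--2140, 1992.

\bibitem{LP}
R.~Lyons and Y.~Peres.
\emph{Probability on Trees and Networks}.
Cambridge University Press, 2016.

\bibitem{MW}
F.~M\"unch and R.~K. Wojciechowski.
Ollivier Ricci curvature for general graph Laplacians: heat equation, Laplacian comparison, non-explosion and diameter bounds.
\emph{Adv. Math.}, 356:106759, 2019.

\bibitem{Oll09}
Y.~Ollivier.
Ricci curvature of Markov chains on metric spaces.
\emph{J. Funct. Anal.}, 256(3):810--864, 2009.

\bibitem{Oll10}
Y.~Ollivier.
A survey of Ricci curvature for metric spaces and Markov chains.
In \emph{Probabilistic Approach to Geometry}, Adv. Stud. Pure Math. 57, pages 343--381. Math. Soc. Japan, 2010.

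\bibitem{Salez}
J.~Salez.
Sparse expanders have negative curvature.
\emph{Geom. Funct. Anal.}, 32(6):1486--1513, 2022.

\bibitem{Zhou}
C.~Zhou.
Pointwise subexponential growth and near-diffusive displacement on bounded-degree graphs with non-negative Ollivier--Ricci curvature.
Preprint, arXiv:2607.27162, 2026.

\bibitem{Sharp}
\emph{Sharp growth exponents for graphs with nonnegative Lin--Lu--Yau curvature}.
Preprint, arXiv:2612.33406, 2026.

\end{thebibliography}
}

\end{document}
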